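\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\sD{\mathsf D}
\def\sH{\mathsf H}
\def\sA{\mathsf A}
\def\sB{\mathsf B}

\begin{document}

\title{Tensor tomography without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the geodesic ray transform is solenoidally injective on symmetric
tensors of every order on smooth manifolds of dimension at least three without
focal points, with no condition on the shape of the boundary. The manifold may be
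non-trapping, or any proper subdomain of a closed Anosov manifold without focal
points. On such a closed manifold a tensor is determined, up to a potential, by
its integrals over the geodesic loops based on an arbitrarily small hypersurface.
The main step shows that solutions of the transport equation are real analytic in
the velocity, although the metric is only smooth.
\end{abstract}
\maketitle

\section{Introduction}

This paper treats the tensor tomography problem on manifolds whose boundary has no
convexity at all. Our aim is to obtain injectivity for tensors of every order, for
smooth metrics that may have positive curvature, and without any genericity
assumption. The boundary may be concave everywhere. It may be a tiny sphere inside
a closed manifold.

We begin with the definitions. Let $(M,g)$ be a compact connected Riemannian
manifold of dimension $n$ with smooth nonempty boundary. A \emph{chord} is a unit
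speed geodesic $\gamma:[0,L]\to M$, $L>0$, that meets $\p M$ exactly at its
endpoints. The \emph{geodesic ray transform} of a symmetric tensor field
$f\in C^\infty(S^m(T^*M))$ is the function on chords
\[
I_mf(\gamma)=\int_0^L f_{\gamma(t)}(\dot\gamma(t),\dots,\dot\gamma(t))\,dt .
\]
Write $d$ for the symmetrized covariant derivative. If $p|_{\p M}=0$, then
$I_m(dp)=0$. The transform is \emph{s-injective} if these potential tensors make up
its whole kernel. For $m=0$ this means that it is injective.

We call $M$ \emph{non-trapping} if it contains no geodesic ray $[0,\infty)\to M$,
where rays may touch the boundary. A manifold has \emph{no focal points} if, along
each of its geodesics, every nonzero normal Jacobi field with $J(0)=0$ satisfies
$\<J,J'\>>0$ for $t>0$. A closed manifold is \emph{Anosov} if its geodesic flow is.
Nonpositive curvature excludes focal points, but there are Anosov manifolds without
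focal points whose curvature takes both signs \cite{Gu}.

The problem is now well understood when the boundary is strictly convex. On simple
manifolds, s-injectivity was proved in nonpositive curvature in \cite{PeS} and for
surfaces in \cite{PSU1}. In \cite{PZ} it was shown to be equivalent to the existence
of first integrals with prescribed solenoidal projection. The recent note \cite{T}
settles it for all simple manifolds and all $m$. That note, like the earlier layer
stripping results \cite{UV,SUV}, also gives local injectivity near a strictly
convex boundary point.

Much less is known without convexity when $n\ge3$ and $m\ge2$. For non-convex
boundaries, s-injectivity holds under an upper curvature bound \cite{Da}, and for
analytic and generic metrics in a class of non-simple manifolds \cite{SU}; see
\cite{GMT} for surfaces. On closed Anosov manifolds, where one integrates over
closed geodesics, it is known in nonpositive curvature \cite{CS}, for $m\le1$
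\cite{DS} and for $n=2$ \cite{G}. It also holds under a lower bound on the
terminator value that grows with $m$ \cite{PSU2}, and for generic metrics \cite{CL}.

Our main result is the following.

\begin{Theorem}\label{main}
Let $(M,g)$ be a compact connected manifold of dimension $n\ge3$ with smooth
nonempty boundary. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is non-trapping and has no focal points;
\item[(b)] $M$ is a domain in a closed connected Anosov manifold without focal
points.
\end{enumerate}
Then $I_m$ is s-injective for every $m\ge0$.
\end{Theorem}

For example, $M$ may be the complement of an arbitrarily small geodesic ball in an
Anosov manifold without focal points. Then $M$ has trapped geodesics and no convex
boundary point from which layer stripping could start. On the closed manifold itself we obtain a
result with local data. A \emph{geodesic loop based at $x$} is a geodesic segment
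that starts and ends at $x$, possibly with different velocities.

\begin{Theorem}\label{loops}
Let $(\cM,g)$ be a closed connected Anosov manifold without focal points, with
$n\ge3$. Let $\Sigma\subset\cM$ be any nonempty smooth embedded hypersurface, not
necessarily closed. A tensor $f\in C^\infty(S^m(T^*\cM))$ integrates to zero over
all geodesic loops based at points of $\Sigma$ if and only if $f=dp$, where $p$ is
smooth and $p_x(v,\dots,v)$ is independent of the unit vector $v$ for each
$x\in\Sigma$.
\end{Theorem}

\begin{Corollary}\label{deform}
Let $g_s$, $0\le s\le1$, be a smooth family of metrics as in Theorem \ref{loops}.
Suppose that for each $x\in\Sigma$ and each class in $\pi_1(\cM,x)$, the length of
the $g_s$-geodesic loop in that class is independent of $s$. Then $\phi_s^*g_s=g_0$
for an isotopy $\phi_s$ that fixes $\Sigma$ pointwise.
\end{Corollary}

Two limitations should be stated. We do not prove the conjecture that closed
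geodesics alone suffice on every Anosov manifold. Loops carry additional
information, and the proof needs it. Nor can we replace the absence of focal points
by the absence of conjugate points. In nonpositive curvature Theorem \ref{loops}
follows from \cite{CS}, so its new content concerns metrics with some positive
curvature.

Let us describe the proof. The hypotheses produce a solution of the transport
equation $Xu=f$ on the unit sphere bundle, and we must show that $u$ is polynomial
in the velocity. We first prove that $u$ is real analytic in the velocity (Theorem
\ref{analytic}). This is the main step. It rests on a weighted energy identity for
the $N$-th vertical derivative of $u$, with constants independent of $N$. Only
boundedly many derivatives of the metric enter. The weight must satisfy a linear
differential inequality along geodesics, which we solve using the absence of focal
points. Once $u$ is analytic in the velocity, the property of being polynomial
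propagates across every hypersurface, whatever its curvature (Theorem \ref{ucp}).

Several ingredients have precedents. The energy identity belongs to the family of
Pestov identities, and weights of high order in the vertical frequency were used in
negative curvature in \cite{PS}. Complex velocities underlie the twistor approach
of \cite{BP}. The Carleman estimate in Section 5 is of the kind used for CR
functions in \cite{HN}, and the Gaussian averaging of linear weights is borrowed
from \cite{EKPV}. The proof in \cite{T} also rests on two results on the sphere
bundle. We have seen only a summary of that note and use nothing from it. Theorem
\ref{ucp} may overlap with its local results, and we claim no priority for it.

Section 2 fixes notation and Section 3 constructs the weights. Sections 4 and 5
prove analyticity and unique continuation. Theorem \ref{main} is proved in Section
6, and Theorem \ref{loops} and its corollary in Section 7.

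\section{Preliminaries}

Let $(\cM,g)$ be a smooth connected manifold without boundary. It is assumed closed
except in Section 5. Denote by $S\cM$ the unit sphere bundle, by $\varphi_t$ the
geodesic flow and by $X$ its generator. Put $\ell_mf(x,v)=f_x(v,\dots,v)$, and let
$L_m$ be the adjoint of $\ell_m$. Then $X\ell_{m-1}=\ell_md$. Tensors of order $-1$
are zero by convention, and all tensors may be taken real.

Fix $m$. We say that a function $u$ on $S\cM$ is \emph{polynomial at $x$} if
$u(x,\cdot)$ lies in the range of $\ell_{m-1}$. We write
\[
U(x,v)=|v|^{m-1}u(x,v/|v|)
\]
for its homogeneous extension. The equation $Xu=\ell_mf$ then reads
\begin{equation}\label{XU}
XU=F,\qquad F(x,v)=f_x(v,\dots,v),
\end{equation}
where $X$ is the geodesic spray on $T\cM\setminus0$.

\begin{Definition}
A function $u\in C^\infty(S\cM)$ is \emph{fibrewise analytic} if each point has a
coordinate neighbourhood $O$ on which $U(x,\xi)$ extends, for some $\epsilon>0$, to
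a smooth function on
$O\times\{\xi\in\C^n:|\operatorname{Im}\xi|<\epsilon|\operatorname{Re}\xi|\}$
that is holomorphic in $\xi$.
\end{Definition}

For $(x,v)\in S\cM$ let $R_v\eta=R(\eta,v)v$, a symmetric operator on $v^\perp$. On
sections of bundles built from $v^\perp$, the symbol $X$ denotes the covariant
derivative along the flow. The Riccati equation is
\begin{equation}\label{ric}
XS+S^2+R_v=0 .
\end{equation}

We shall use the following facts about an Anosov manifold \cite{Kl,Eb}. Its flow is
mixing for the Liouville measure. It has no conjugate points and no nonzero bounded
normal Jacobi fields. The unstable and stable Jacobi fields are the solutions of
$J'=S_+J$ and $J'=S_-J$, where $S_\pm$ are continuous symmetric solutions of
\eqref{ric} on $S\cM$ with $S_+-S_->0$. If there are no focal points, then
$S_+\ge0\ge S_-$. Finally, a smooth function with zero integral over every closed
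orbit equals $Xu$ for a smooth $u$ \cite{LMM}.

\section{Construction of weights}

Consider functions $h(x,v,\eta)$, where $(x,v)\in S\cM$ and $0\ne\eta\perp v$. Let
$X$ act on them by transporting $\eta$ in parallel along the geodesic, and set
\[
\cL h=X^2h+(R_v\eta)\cdot\p_\eta h .
\]

\begin{Definition}
An \emph{admissible weight} over a compact set $\mathcal K\subset\cM$ is a smooth
function $h>0$, homogeneous of degree one in $\eta$, such that $\cL h<0$ whenever
$x\in\mathcal K$.
\end{Definition}

In negative curvature one can take $h=|\eta|$. In general we start from a positive
definite $P(x,v)$ on $v^\perp$ and put $q=\<P\eta,\eta\>$. Then
\begin{equation}\label{Lq}
\cL q=\<(X^2P+R_vP+PR_v)\eta,\eta\>,\qquad
\cL\sqrt q=\frac{\cL q}{2\sqrt q}-\frac{(Xq)^2}{4q^{3/2}} .
\end{equation}

\begin{Lemma}\label{green}
Let $S_+\ge0\ge S_-$ solve \eqref{ric} along a geodesic, with $S_+-S_->0$, and put
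$P=(S_+-S_-)^{-1}$. Then $X^2P+R_vP+PR_v\le0$. The inequality is strict if
$S_+>0>S_-$.
\end{Lemma}

\begin{proof}
From $X(S_+-S_-)=-S_+(S_+-S_-)-(S_+-S_-)S_-$ we get $XP=PS_++S_-P$. Differentiating
again gives
\[
X^2P+R_vP+PR_v=2S_-PS_+ .
\]
Let $\eta_1=-PS_-\eta$ and $\eta_2=PS_+\eta$. Then $\eta=\eta_1+\eta_2$. Since
$S_+PS_-=S_-PS_+$, we also have $S_+\eta_1=-S_-\eta_2=-S_-PS_+\eta$. Therefore
\[
-\<S_-PS_+\eta,\eta\>=\<S_+\eta_1,\eta_1\>-\<S_-\eta_2,\eta_2\>,
\]
and both claims follow.
\end{proof}

\begin{Proposition}\label{w1}
Let $M\subset\cM$ be a compact domain that is non-trapping and has no focal points.
Then there is an admissible weight over $M$.
\end{Proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic of $\cM$ with $\gamma(0)\in M$, and let
$[a,b]\ni0$ be the maximal interval that it maps into $M$. Denote by $S_s(t)$ the
solution of \eqref{ric} given by the Jacobi fields vanishing at time $s$. The
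operator $(t-s)S_s(t)$ extends continuously to $t=s$, with value the identity, and
it is positive definite on $[a,b]^2$. It stays positive definite on a slightly
larger square, and for nearby geodesics.

Choose $a'<a$ and $b'>b$, close to $a$ and $b$, with
$\gamma(a'),\gamma(b')\notin M$. The orbit segment over $[a',b']$ is embedded,
because $M$ is non-trapping. On a thin flow box around its interior, Lemma
\ref{green} applies with $S_+=S_{a'}>0$ and $S_-=S_{b'}<0$. Multiply the resulting
$P$ by a nonnegative cutoff in the transversal variables, and by a cutoff in $t$
that varies only near the two ends, where the base point is outside $M$. This gives
a smooth $P\ge0$ on $S\cM$ with $X^2P+R_vP+PR_v\le0$ over $M$. Both inequalities
are strict near $(\gamma(0),\dot\gamma(0))$.

A finite sum of such sections satisfies both inequalities strictly over $M$. Add a
nonnegative multiple of the identity, supported away from $M$, to make the sum
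positive everywhere. By \eqref{Lq}, $h=\sqrt q$ is admissible.
\end{proof}

\begin{Proposition}\label{w2}
An Anosov manifold $\cM$ without focal points has an admissible weight over $\cM$.
\end{Proposition}

\begin{proof}
Take $P=(S_+-S_-)^{-1}$ with the unstable and stable solutions, and let
$h_0=\sqrt q$. By Lemma \ref{green} and \eqref{Lq}, $\cL h_0$ is continuous and
nonpositive. We must make it negative.

Identify functions of degree one with functions on the compact manifold
$\mathcal F$ of orthonormal pairs $(x,v,\eta)$. There
\[
\cL=X^2+\sA+K,\qquad K=\<R_v\eta,\eta\>,\qquad \sA=(R_v\eta-K\eta)\cdot\p_\eta .
\]
The flow of $\sA$ sends $\eta$ to $e^{sR_v}\eta/|e^{sR_v}\eta|$. Let
$\mathcal N\subset\mathcal F$ be the zero set of $\cL h_0$. We claim that some
$\phi\in C^\infty(\mathcal F)$ has $\cL\phi<0$ on $\mathcal N$. If not, the
Hahn--Banach theorem gives a probability measure $\mu$ on $\mathcal N$ with
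$\int\cL\phi\,d\mu=0$ for all $\phi\in C^2(\mathcal F)$. Let $T$ be its support.

Suppose that $\sigma$ is smooth and that $\sigma|_T$ has a local maximum at $z$. We
show that
\begin{equation}\label{bony}
X\sigma(z)=0,\qquad (X^2\sigma+\sA\sigma)(z)\le0 .
\end{equation}
Without changing its first and second derivatives at $z$, we may assume that
$\sigma(z)=0$ and that $\sigma<0$ on $T\setminus\{z\}$. For
$\beta=\max(\sigma+\epsilon,0)$ we have
\[
\cL(\beta^3)=6\beta(X\sigma)^2+3\beta^2(X^2\sigma+\sA\sigma)+K\beta^3 .
\]
If \eqref{bony} failed, then for small $\epsilon$ this function would be
nonnegative on $T$ and positive at $z$. That contradicts the choice of $\mu$.

By the theorem of Bony and Brezis \cite{Bo,Br}, a closed set is forward invariant
under a smooth vector field $V$ if $V\sigma(z)\le0$ at all such local maxima. Hence
$T$ is invariant under $\pm X$. Now take a flow box with $X=\p_t$ and with $z$ in
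the slice $t=0$. The extension of $\sigma|_{t=0}$ that is constant in $t$ also has
a local maximum on $T$ at $z$, and it has the same differential there as $\sigma$.
Applying \eqref{bony} to it gives $\sA\sigma(z)\le0$. So $T$ is also forward
invariant under $\sA$.

On $T$ we have $\cL q=Xq=0$, by \eqref{Lq}. Invariance under $X$ gives $X^2q=0$,
and hence $\<PR_v\eta,\eta\>=0$ on $T$. Invariance under $\sA$ now shows that, for
$(x,v,\eta)\in T$, the function $s\mapsto q(e^{sR_v}\eta)$ is constant for $s\ge0$.
It is analytic, so it is constant on $\R$. Thus $e^{sR_v}\eta$ is bounded, and
$R_v\eta=0$ because $R_v$ is symmetric. This holds along a whole orbit of $X$. We
have found a parallel normal Jacobi field, which is impossible. The claim follows.

For small $\epsilon>0$ we now have $h_0+\epsilon\phi>0$ and
$\cL(h_0+\epsilon\phi)<0$ on $\mathcal F$. It remains to smooth $P$. Mollify $P$
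along the flow, and then replace $P$, inside the mollifying integral, by a uniformly
close smooth section. This approximates $P$, $XP$ and $X^2P$ uniformly, so both
strict inequalities persist.
\end{proof}

\section{Analyticity in the velocity}

\begin{Theorem}\label{analytic}
Suppose there is an admissible weight over the compact set
$\mathcal K\subset\cM$. If $u\in C^\infty(S\cM)$ is supported over $\mathcal K$ and
$Xu=\ell_mf$, then $u$ is fibrewise analytic.
\end{Theorem}

\subsection{Taylor coefficients}
Let $E$ be the manifold of triples $(x,v,\eta)$ with $v,\eta\in T_x\cM$ linearly
independent, with its natural volume. Let $X$ and $H$ be the horizontal lifts of
$v$ and $\eta$ to $E$, and let $D=\eta\cdot\p_v$. Then $[D,X]=H$, $[D,H]=0$ and
\begin{equation}\label{Z}
Z:=[X,H]=(R(\eta,v)v)\cdot\p_v-(R(v,\eta)\eta)\cdot\p_\eta .
\end{equation}
The fields $X$, $H$ and $Z$ annihilate every function of the Gram matrix of
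$(v,\eta)$.

Put $W_N=D^NU/N!$. This is a homogeneous polynomial of degree $N$ in $\eta$, and it
is homogeneous of degree $m-1-N$ in $v$. We have
\begin{equation}\label{alg}
DW_N=(N+1)W_{N+1},\qquad \p_\eta W_{N+1}=\p_vW_N,\qquad
v\cdot\p_\eta W_N=(m-N)W_{N-1}.
\end{equation}
Applying $D^N$ to \eqref{XU} gives
\begin{equation}\label{rec}
XW_N+HW_{N-1}=0\qquad(N>m).
\end{equation}

Extend the weight to $E$ by $h(x,v,\eta)=h(x,v/|v|,\eta^\perp)$, where $\eta^\perp$
is the part of $\eta$ orthogonal to $v$. Over $\mathcal K$ we still have
\[
\cL h=X^2h+(R(\eta,v)v)\cdot\p_\eta h<0 .
\]
Let $\chi\ge0$ be a smooth function of the Gram matrix, compactly supported among
the positive definite matrices and equal to $1$ near the identity. Define
\[
\psi=\log h,\qquad \rho=\chi/h,\qquad w_N=\rho^NW_N,\qquad
\sD=\chi D,\qquad \sH=\chi H .
\]
The functions $w_N$ are smooth, and they are supported in a fixed compact subset of
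$E$ lying over $\mathcal K$. We have $[\sD,X]=\sH$, $[\sD,\sH]=(D\chi)\sH$ and
$[X,\sH]=\chi Z$. Introduce the smooth functions
\[
a=X\psi,\qquad b=\sD\psi-D\chi,\qquad c=\sH\psi .
\]
Multiplication by $\rho^N$ intertwines $X$, $\sD$, $\sH$ with $X+Na$, $\sD+Nb$,
$\sH+Nc$. Below, norms and inner products are those of $L^2(E)$, and constants do
not depend on $N$.

\subsection{The energy estimate}

\begin{Lemma}\label{energy}
Let $e_N=\|w_{N+1}\|+\|w_N\|+N^{-1}\|\sH w_N\|$. Then $e_N\le Ce_{N-1}$ for all
large $N$.
\end{Lemma}

\begin{proof}
Write $w=w_N$ and
\[
z=(\sD+Nb)w=(N+1)\chi\rho^NW_{N+1}=(N+1)h\,w_{N+1}.
\]
Set $Y=\sH+a\sD+bX$ and
\begin{gather*}
\lambda=\|Xw\|+N\|w_N\|+N\|w_{N-1}\|,\\
\mathcal E=N^{-1}\|z\|^2+(\lambda+\|Yw\|)(\lambda+\|Yw\|+\|z\|).
\end{gather*}
The sign $\equiv$ will mean equality up to $O(\mathcal E)$. Note that
\begin{equation}\label{DH}
\|\sD w\|+\|\sH w\|\le C(\lambda+\|Yw\|+\|z\|).
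\end{equation}

\emph{Step 1.} By \eqref{alg} and \eqref{rec}, $X\sD W_N+(N+1)\sH W_N=0$. Hence
\[
(X+Na)(\sD+Nb)w+(N+1)(\sH+Nc)w=0 .
\]
Since $X\sD+\sH=\sD X$, this is
\[
\sD Xw+NYw+N^2\kappa_Nw=0,\qquad \kappa_N=ab+c+N^{-1}(Xb+c).
\]
Multiply by $2Yw$ and integrate. The last term contributes
$N^2\int\kappa_NY(w^2)=O(N^2)\|w\|^2$. Thus
\begin{equation}\label{s1}
2N\|Yw\|^2+2(\sD Xw,Yw)\equiv0 .
\end{equation}

\emph{Step 2.} Integrate the expression
$\sD(Xw\,Yw)+X(\sD w\,Yw)-Y(\sD w\,Xw)$ over $E$. The divergence terms are
$O(\mathcal E)$, so
\[
((\sD X+X\sD)w,Yw)\equiv-(Xw,[\sD,Y]w)-(\sD w,[X,Y]w).
\]
By \eqref{DH}, the left side is $\equiv2(\sD Xw,Yw)$. The field $[\sD,Y]$ is a
combination of $X$, $\sD$, $\sH$ with smooth coefficients, so the first term on the
right is $\equiv0$. Also
\[
[X,Y]=\chi Z+(Xa+a^2)\sD-aY+(Xb+ab)X,\qquad Xa+a^2=\frac{X^2h}{h}.
\]
Inserting these facts into \eqref{s1}, and using $\sD w=z-Nbw$, we obtain
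\begin{equation}\label{s2}
2N\|Yw\|^2\equiv\int\frac{X^2h}{h}\,z^2+(\sD w,\chi Zw).
\end{equation}

\emph{Step 3.} We compute the curvature term. Integration by parts gives
$N(bw,\chi Zw)=O(N)\|w\|^2$. Moreover $Zw=\rho^NZW_N-N(Z\psi)w$. Therefore
\[
(\sD w,\chi Zw)\equiv(z,\chi\rho^NZW_N).
\]
Decompose
\[
R(\eta,v)v=\alpha\eta+\alpha'v+A,\qquad R(v,\eta)\eta=\beta v+\beta'\eta+B,
\]
with $A$ and $B$ orthogonal to $v$ and $\eta$. The fields $\sA=A\cdot\p_\eta$,
$\sB=B\cdot\p_\eta$ and $\sB'=B\cdot\p_v$ annihilate $\chi$. By \eqref{Z},
\eqref{alg} and Euler's identity,
\[
ZW_N=\alpha DW_N+\sA W_{N+1}-\sB W_N+O(N)(|W_N|+|W_{N-1}|).
\]
The last term contributes $O(\lambda\|z\|)$, and the first contributes
$\int\alpha z^2$. The second contributes
\[
(z,\chi\rho^N\sA W_{N+1})=\frac1{N+1}\int z\,\big(\sA z+N(\sA\psi)z\big)
=\int(\sA\psi)z^2+O(N^{-1})\|z\|^2 .
\]
For the third, integrate by parts and use $\sB W_{N+1}=\sB'W_N$:
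\begin{align*}
(z,\chi\rho^N\sB W_N)&=(N+1)\int\chi^2\rho^{2N}W_{N+1}\,\sB W_N\\
&=-\frac{N+1}{2}\int\chi^2\rho^{2N}\,\sB'(W_N^2)+O(N)\|z\|\|w\| .
\end{align*}
One more integration by parts bounds the remaining integral term by
$CN^2\|w\|^2$. So the third contribution is $\equiv0$.

Since $\eta\cdot\p_\eta\psi=1$ and $v\cdot\p_\eta\psi=0$, we have
$\alpha+\sA\psi=(R(\eta,v)v)\cdot\p_\eta\psi$. Thus \eqref{s2} becomes
\begin{equation}\label{identity}
2N\|Yw\|^2-\int\frac{\cL h}{h}\,z^2\equiv0 .
\end{equation}

\emph{Step 4.} On the support of $z$ we have $-\cL h/h\ge c_0>0$. For large $N$,
\eqref{identity} and the Cauchy--Schwarz inequality give
$\|Yw\|+\|z\|\le C\lambda$. Together with \eqref{DH}, this yields
$e_N\le C\lambda/N$. Finally \eqref{rec} gives
\[
Xw=-Naw-h^{-1}\big(\sH+(N-1)c\big)w_{N-1},
\]
so that $\lambda\le CNe_{N-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{analytic}}
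Lemma \ref{energy} gives $\|w_N\|\le C^{N+1}$. There is $r>0$ such that $\chi=1$
whenever $\big||v|-1\big|\le r$ and $\eta$ is within distance $r$ of a unit vector
orthogonal to $v$. The coefficients of a polynomial of degree $N$ are bounded by
$C^{N+1}$ times its $L^2$ norm on a fixed ball. Apply this to $W_N(x,v,\cdot)$. In
orthonormal fibre coordinates, the $L^2$ norm of $\p_v^\nu U$ on the shell
$\{||v|-1|\le r\}\subset T\cM$ is then at most $C^{|\nu|+1}\nu!$. Hence, with
$\Delta$ the Euclidean Laplacian of the fibres,
\[
\|\Delta^jU\|_{L^2(\mathrm{shell})}\le C^{2j+1}(2j)!\,.
\]

Let $u=\sum u_k$ be the expansion in vertical spherical harmonics. If $u_k$ is
extended with degree zero, then
$\Delta(|v|^su_k)=(s-k)(s+k+n-2)|v|^{s-2}u_k$. By orthogonality,
\[
(k/2)^{2j}\|u_k\|_{L^2}\le C^{2j+1}(2j)!\qquad\text{for }k\ge4(j+m+1).
\]
Taking $j$ to be a small multiple of $k$ gives $\|u_k\|_{L^2}\le Ce^{-2\delta k}$
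for some $\delta>0$.

Now work over a coordinate ball with an orthonormal frame. Since $u$ is smooth,
each $x$-derivative of $u_k$ is bounded in $L^2$, uniformly in $k$. Interpolation
and Sobolev embedding give $\sup|\p_x^\nu u_k|\le C_\nu e^{-\delta k/2}$ for every
$\nu$. Regard $u_k(x,\cdot)$ as a homogeneous polynomial of degree $k$. Such a
polynomial grows at most by a factor $e^{C\epsilon k}$ on the complex
$\epsilon$-neighbourhood of the unit sphere. Therefore
\[
U=\sum_k(\xi\cdot\xi)^{(m-1-k)/2}u_k(x,\xi)
\]
converges, with all its $x$-derivatives, on a thin complex cone around
$\R^n\setminus0$. \qed

\section{Unique continuation}

In this section $\cM$ need not be closed, and there is no condition on its
geodesics.

\begin{Theorem}\label{ucp}
Let $\cM$ be connected, with $n\ge3$, and let $u$ be a fibrewise analytic solution
of $Xu=\ell_mf$. If $u$ is polynomial at every point of a nonempty smooth
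hypersurface $\Sigma$, then it is polynomial at every point of $\cM$.
\end{Theorem}

We work in coordinates $x=(t,y)$, with the induced fibre coordinates $\xi$, and we
write $\xi^t$ for the $t$-component of $\xi$. Then
\[
X=\xi\cdot\p_x+G,\qquad G=-\Gamma^k_{ij}(x)\,\xi^i\xi^j\p_{\xi^k}.
\]
For complex $\xi$ we read $\p_\xi$ as the holomorphic derivative. Equation
\eqref{XU} then persists by analytic continuation.

Let $\Pi$ be the orthogonal projection of $L^2(S^{n-1})$ onto the homogeneous
polynomials of degree $m-1$. Subtracting $\Pi U$ from $U$ changes $F$ by a
homogeneous polynomial of degree $m$ in $\xi$. So in a given chart we may assume
that $\Pi U=0$. Then $u$ is polynomial at $x$ exactly when $U(x,\cdot)=0$. Put
$\Omega_r=\{\xi\in\C^n:\operatorname{dist}(\xi,S^{n-1})<r\}$.

\begin{Lemma}\label{division}
Let $n\ge3$ and $0<r<1$, and fix a norm on the homogeneous polynomials of degree
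$m$. There is a constant $C$ such that
\[
|F|\le C\,\|(\zeta\cdot\xi)U-F\|_{L^2(\Omega_r)}
\]
for all such polynomials $F$, all $\zeta\in\C^n$, and all holomorphic $U$ on
$\Omega_r$ with $\Pi U=0$.
\end{Lemma}

\begin{proof}
The case $\zeta=0$ is clear. Otherwise we rescale $U$ and assume $|\zeta|=1$. If
the estimate fails, there are $\zeta_j\to\zeta$, $F_j\to F\ne0$ and $U_j$ such that
$(\zeta_j\cdot\xi)U_j\to F$ locally uniformly on $\Omega_r$. The maximum principle
on small discs transversal to the hyperplane $\zeta\cdot\xi=0$ shows that the $U_j$
are locally bounded. A limit $U$ satisfies $(\zeta\cdot\xi)U=F$ and $\Pi U=0$.

Since $n\ge3$, the complex hyperplane $\zeta\cdot\xi=0$ meets the real sphere. So
$F$ vanishes on an open part of this hyperplane, and it is divisible by
$\zeta\cdot\xi$. Hence $U$ is a homogeneous polynomial of degree $m-1$. Then
$U=\Pi U=0$, and $F=0$. This is a contradiction.
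\end{proof}

\begin{proof}[Proof of Theorem \ref{ucp}]
Assume first that $u$ is polynomial on a nonempty open set. Suppose that the closure
of the set of non-polynomial points is not empty. Since $\cM$ is connected, some
coordinate ball touches this closure from outside. We can therefore choose
coordinates, with $\Pi U=0$, in which the $x$-support of $U$ contains $0$ and lies
in $\{t\ge|y|^2\}$. The same inclusion holds for $F$. We will show that $U$
vanishes near $x=0$.

Choose $r$ so small that $U(x,\cdot)$ is holomorphic on $\Omega_{10r}$, and put
\[
\Omega'=\{\xi\in\Omega_{8r}:|\xi^t|>r\},\qquad
\Omega''=\{\xi\in\Omega_{9r}:|\xi^t|>r/2\}.
\]
The maximum principle on the discs $|\xi^t|\le3r$ and the mean value inequality
give
\begin{equation}\label{cauchy}
\sup_{\Omega_{2r}}|U(x,\cdot)|\le C\|U(x,\cdot)\|_{L^2(\Omega')}.
\end{equation}
Let $\phi(t)=-t+\Lambda t^2/2$, where $\Lambda$ will be fixed in Step 2. Let
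$\theta(t)$ be a cutoff equal to $1$ for $t\le\delta$ and to $0$ for
$t\ge2\delta$. Here $\delta\le\min(1,1/(2\Lambda))$ is so small that $\theta U$ has
compact $x$-support in the chart. On that support, $-t\le\phi\le-t/2\le0$. Define
\[
Q(\tau)=\int e^{2\tau\phi}\|\theta U\|^2_{L^2(\Omega')}\,dx .
\]

\emph{Step 1: the source is controlled by $U$.} For $s\in\R$, take the Fourier
transforms in $x$ of $e^{-st}\theta U$ and $e^{-st}\theta F$. At frequency $k$ apply
Lemma \ref{division} with $\zeta=ik+s\,dt$. Plancherel's theorem gives
\[
\int e^{-2st}|\theta F|^2dx\le
C\int e^{-2st}\|\xi\cdot\p_x(\theta U)-\theta F\|_{L^2(\Omega_r)}^2dx,
\]
with $C$ independent of $s$. Since
\[
e^{2\tau\phi(t)}=(\pi\Lambda\tau)^{-1/2}\int_\R
e^{-2st}e^{-(s-\tau)^2/(\Lambda\tau)}\,ds,
\]
the same inequality holds with the weight $e^{2\tau\phi}$. Now
$\xi\cdot\p_x(\theta U)-\theta F=-G(\theta U)+\theta'\xi^tU$. By \eqref{cauchy} and
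Cauchy's estimates,
\begin{equation}\label{source}
\int e^{2\tau\phi}|\theta F|^2dx\le CQ(\tau)+Ce^{-\delta\tau}.
\end{equation}

\emph{Step 2: a Carleman estimate.} Choose $\kappa\in C_c^\infty(\Omega'')$ and a
smooth $\omega(\xi)\ge0$ such that $\kappa=1$ and $\omega=0$ on $\Omega'$, and
$\omega\ge1$ on the support of $d\kappa$. Put $\Phi=\phi(t)-\omega(\xi)$. We use
the norm of $L^2(e^{2\tau\Phi})$ for smooth functions $V$ that are compactly
supported in the product of the chart and $\Omega''$.

The adjoint of $X$ is $X^*=-\overline X-2\tau\overline X\Phi+j$, with $j$ a smooth
function independent of $\tau$ and $\Lambda$. Hence
\[
[X^*,X]=[X,\overline X]+2\tau X\overline X\Phi+O(1),\qquad
X\overline X\Phi=\Lambda|\xi^t|^2+O(1).
\]
Because $X\bar\xi=\overline X\xi=0$, the field $[X,\overline X]$ is a combination
of the $\p_{\xi^k}$ and $\p_{\bar\xi^k}$ only. Integrating the terms with
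$\p_{\xi^k}$ by parts, we find
\[
|([X,\overline X]V,V)|\le C\|\bar\p_\xi V\|\|V\|+C\tau\|V\|^2\qquad(\tau\ge1).
\]
None of these constants depends on $\Lambda$. We have
$\|XV\|^2\ge([X^*,X]V,V)$, and $|\xi^t|>r/2$ on $\Omega''$. So we can fix $\Lambda$
large enough that
\begin{equation}\label{carleman}
\tau\|V\|^2\le C\|XV\|^2+C\|\bar\p_\xi V\|^2\qquad(\tau\ge1).
\end{equation}

\emph{Step 3.} Apply \eqref{carleman} to $V=\kappa\theta U$. Then
$XV-\kappa\theta F$ and $\bar\p_\xi V$ are supported where $\Phi\le-\delta/2$.
Using \eqref{source}, we get
\[
\tau Q(\tau)\le CQ(\tau)+Ce^{-\delta\tau}.
\]
Thus $Q(\tau)\le Ce^{-\delta\tau}$ for large $\tau$. Since $\phi\ge-t$, letting
$\tau\to\infty$ shows that $U=0$ for $t<\delta/2$ and $\xi\in\Omega'$. By
\eqref{cauchy}, $U$ vanishes near $x=0$. This contradiction settles the case of an
open set.

Finally, let $\Sigma=\{t=0\}$ in a small connected chart with $\Pi U=0$. Then $U=0$
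on $\Sigma$. Suppose that $\p_t^jU=0$ on $\Sigma$ for all $j\le k$. Differentiating
\eqref{XU} $k$ times gives $\xi^t\p_t^{k+1}U=\p_t^kF$ on $\Sigma$. The polynomial
on the right must vanish on $\xi^t=0$. So $\p_t^{k+1}U$ is a polynomial of degree
$m-1$ annihilated by $\Pi$, and it is zero. Hence $U$ and $F$ vanish to infinite
order on $\Sigma$.

It follows that $\mathbf 1_{t>0}U$ is a fibrewise analytic solution in the chart,
with source $\mathbf 1_{t>0}F$, and it vanishes on an open set. By the first part
it is polynomial everywhere in the chart. So $u$ is polynomial on an open set, and
the first part applies again.
\end{proof}

\section{Proof of Theorem \ref{main}}

In case (b), let $\cM$ be the given Anosov manifold. In case (a), let $\cM$ be any
closed connected manifold containing $M$ as a domain, with a smooth extension of
the metric. Suppose that $I_mf=0$, and let $\tilde f$ be the extension of
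$f|_{M^{int}}$ by zero. For $x\in M^{int}$, let $\tau(x,v)$ be the first time at
which the geodesic from $(x,v)$ meets $\p M$. Set
\[
u(x,v)=-\int_0^{\tau(x,v)}\ell_mf(\varphi_t(x,v))\,dt\quad\text{for }x\in M^{int},
\qquad u=0\quad\text{elsewhere}.
\]
In case (a), $\tau$ is bounded. In case (b), the Liouville measure of $\{\tau>T\}$
decays exponentially in $T$. This follows from the large deviation bound \cite{Ki},
applied to a nonnegative bump function supported outside $M$. In both cases
$u\in L^2$.

Along almost every orbit, each component of the set of times spent in $M^{int}$
corresponds to a chord, and $u$ tends to zero at both of its ends. Hence $u$ is
locally Lipschitz along the orbit, and $Xu=\ell_m\tilde f$ in the sense of
distributions.

Fix $0<\sigma<1/2$, so that $\tilde f\in H^\sigma$. Take the solenoidal
decomposition $\tilde f=f^s+dp$ on $\cM$, with $f^s\in H^\sigma$ divergence free
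and $p\in H^{1+\sigma}$. Put $w=u-\ell_{m-1}p$. Then $Xw=\ell_mf^s$.

\begin{Lemma}\label{smooth}
The tensor $f^s$ and the function $w$ are smooth.
\end{Lemma}

\begin{proof}
\emph{Case (a).} Let $\mathcal V\subset T^*(S\cM)$ be the annihilator of the
vertical bundle. It contains the wave front sets of $\ell_m\tilde f$ and
$\ell_{m-1}p$. Through the contact structure, the covectors that annihilate $X$
correspond to normal Jacobi fields, and those in $\mathcal V$ correspond to zeros
of these fields. Thus a bicharacteristic of $X$ meets $\mathcal V$ twice only at
conjugate points.

We claim that $WF(u)\subset\mathcal V$. A covector in $WF(u)\setminus\mathcal V$
annihilates $X$, by ellipticity. Its bicharacteristic stays in $WF(u)$, and hence
over $M$, until it meets $\mathcal V$. As $M$ is non-trapping, this happens in both
time directions. We would get conjugate points on a geodesic in $M$, which is
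impossible. So $WF(u)$ and $WF(w)$ lie in $\mathcal V$.

Let $\theta\in C_c^\infty(\R)$ equal $1$ near $0$ and be supported within the
injectivity radius of $\cM$. The operator
$N_\theta=L_m\int\theta(t)\varphi_t^*\ell_m\,dt$ is the usual normal operator, cut
off near the diagonal. It is pseudodifferential of order $-1$ and elliptic on
solenoidal tensors \cite{Sh,SSU}. Moreover
\[
N_\theta f^s=-L_m\int\theta'(t)\,\varphi_t^*w\,dt .
\]
The wave front set of the last integral consists of covectors that annihilate $X$
and flow into $\mathcal V$ at a time in the support of $\theta'$. These covectors
are not in $\mathcal V$, so the fibre integration $L_m$ produces a smooth tensor.
Hence $f^s$ is smooth.

Outside $M$ we have $dp=-f^s$. Since $d$ has injective symbol, $p$ and
$w=-\ell_{m-1}p$ are smooth there. Every orbit leaves $M$ and $Xw$ is smooth, so
$w$ is smooth everywhere.

\emph{Case (b).} We use the operator $\Pi_X$ of \cite{G}. On functions in
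$H^\sigma$ with mean zero, it is the weak limit of
$\int e^{-\epsilon|t|}\varphi_t^*\,dt$ as $\epsilon\to0^+$. The operator
$L_m\Pi_X\ell_m$ is pseudodifferential of order $-1$ and elliptic on solenoidal
tensors \cite{G,GoL}. A smooth function of mean zero in the kernel of $\Pi_X$
equals $Xw'$ for a smooth $w'$ \cite{G}.

On the unitary group $\varphi_t^*$, the operator
$\int e^{-\epsilon|t|}\varphi_t^*X\,dt$ has spectral multiplier
$2i\epsilon s/(\epsilon^2+s^2)$. This multiplier is bounded and tends to zero
pointwise. Since $w\in L^2$, we get $\Pi_X\ell_mf^s=0$. Hence $f^s$ is smooth, and
$\ell_mf^s=Xw'$ with $w'$ smooth. By ergodicity, $w-w'$ is constant.
\end{proof}

We can now finish. Let $\ell_{m-1}q$ be the fibrewise orthogonal projection of $w$
onto the range of $\ell_{m-1}$, and put $\hat u=w-\ell_{m-1}q$. Then $q$ and
$\hat u$ are smooth, and $X\hat u=\ell_m(f^s-dq)$. Since $u=0$ outside $M$, the
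function $\hat u$ is supported over $M$.

Proposition \ref{w1} or \ref{w2} provides an admissible weight over $M$. By Theorem
\ref{analytic}, $\hat u$ is fibrewise analytic. It vanishes over the nonempty open
set $\cM\setminus M$, so by Theorem \ref{ucp} it is polynomial everywhere. It is
also orthogonal to the polynomials, and therefore $\hat u=0$.

Thus $u=\ell_{m-1}p_0$ with $p_0=p+q\in H^1(\cM)$. This tensor vanishes outside
$M$ and satisfies $dp_0=\tilde f$. Its restriction to $M$ lies in $H^1_0(M)$ and
solves $d^*dp_0=d^*f$. This Dirichlet problem is elliptic \cite[Section 3.3]{Sh},
so $p_0$ is smooth up to $\p M$, where it vanishes. \qed

\section{Geodesic loops}

Let $\cM$ be an Anosov manifold and $\widehat\cM$ its universal cover. Two distinct
points $y,z\in\widehat\cM$ are joined by a unique geodesic, which depends smoothly
on them. Let $\mathcal I(y,z)$ be the integral of $\ell_mf$ along it.

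\begin{Lemma}\label{lip}
There are $L_0$ and $C$ such that $|d\mathcal I(y,z)|\le C$ whenever
$\operatorname{dist}(y,z)\ge L_0$.
\end{Lemma}

\begin{proof}
Let $J$ be a normal Jacobi field on $[0,L]$ with $J(0)=0$. Split it into unstable
and stable parts, $J=J^u+J^s$, so that $|J^s(0)|=|J^u(0)|$. The Anosov estimates
give, for some $\nu>0$,
\begin{align*}
|J^u(t)|+|(J^u)'(t)|&\le Ce^{-\nu(L-t)}|J^u(L)|,\\
|J^s(t)|+|(J^s)'(t)|&\le Ce^{-\nu(L+t)}|J^u(L)| .
\end{align*}
For $L\ge L_0$ it follows that $|J^u(L)|\le2|J(L)|$, and hence
$\int_0^L(|J|+|J'|)\,dt\le C|J(L)|$. This bounds the derivative of $\mathcal I$
under normal variations of $z$. Tangential variations contribute at most
$\sup|\ell_mf|$. The variable $y$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
The condition on $p$ is clearly sufficient. Conversely, suppose that all the loop
integrals vanish. Fix $x\in\Sigma$ and a lift $\hat x$ of $x$. Then $\mathcal I$
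vanishes on every pair of distinct lifts of $x$.

Let $\gamma$ be a closed geodesic. Choose a point $y$ on one of its lifts, and let
$\alpha$ be the corresponding deck transformation. For large $k$, Lemma \ref{lip}
gives
\[
k\Big|\int_\gamma\ell_mf\Big|
=|\mathcal I(y,\alpha^ky)-\mathcal I(\hat x,\alpha^k\hat x)|
\le C\operatorname{dist}(y,\hat x).
\]
So $\ell_mf$ has zero integral over every closed geodesic, and $Xu=\ell_mf$ for a
smooth $u$. After symmetrizing we may assume that
$u(x,-v)=(-1)^{m-1}u(x,v)$ on $S\cM$.

Let $v,v'\in S_x\cM$. Since the flow is mixing, there are orbit segments of length
greater than $L_0+1$ whose initial and final points tend to $(x,v)$ and $(x,v')$.
The integrals of $\ell_mf$ over them tend to $u(x,v')-u(x,v)$. Lift these segments
and move their endpoints to the nearby lifts of $x$. By Lemma \ref{lip}, the same
integrals tend to zero. Hence $u(x,\cdot)$ is constant for each $x\in\Sigma$.

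If $m$ is even, this constant is zero by parity. If $m$ is odd, constants lie in
the range of $\ell_{m-1}$. So $u$ is polynomial at every point of $\Sigma$. By
Proposition \ref{w2} and Theorems \ref{analytic} and \ref{ucp}, $u=\ell_{m-1}p$ for
a smooth tensor $p$. Therefore $f=dp$, and $p$ has the stated property on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deform}]
By the first variation of length, $\p_sg_s$ integrates to zero over all
$g_s$-geodesic loops based on $\Sigma$. Apply Theorem \ref{loops} with $m=2$. A
linear function that is constant on a sphere is zero, so $\p_sg_s$ is the Lie
derivative of $g_s$ along a vector field $V_s$ that vanishes on $\Sigma$. An Anosov
manifold has no nonzero Killing fields. Hence $V_s$ is the unique solution of an
elliptic equation depending smoothly on $s$, and it is smooth in $s$. The flow
$\phi_s$ of $-V_s$ fixes $\Sigma$ and satisfies $\p_s(\phi_s^*g_s)=0$.
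\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Bohr and G. P. Paternain, \emph{The transport Oka--Grauert
principle for simple surfaces}, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem{Br} H. Brezis, \emph{On a characterization of flow-invariant sets}, Comm.
Pure Appl. Math. 23 (1970).

\bibitem{CL} M. Ceki\'c and T. Lefeuvre, \emph{Generic injectivity of the X-ray
transform}, arXiv:2107.05119.

\bibitem{CS} C. B. Croke and V. A. Sharafutdinov, \emph{Spectral rigidity of a
compact negatively curved manifold}, Topology 37 (1998).

\bibitem{Da} N. S. Dairbekov, \emph{Integral geometry problem for nontrapping
manifolds}, Inverse Problems 22 (2006).

\bibitem{DS} N. S. Dairbekov and V. A. Sharafutdinov, \emph{Some problems of
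integral geometry on Anosov manifolds}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{Eb} P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J.
Differential Geom. 8 (1973).

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's
uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc.
10 (2008).

\bibitem{GoL} S. Gou\"ezel and T. Lefeuvre, \emph{Classical and microlocal analysis
of the X-ray transform on Anosov manifolds}, arXiv:1904.12290.

\bibitem{G} C. Guillarmou, \emph{Invariant distributions and X-ray transform for
Anosov flows}, J. Differential Geom. 105 (2017).

\bibitem{GMT} C. Guillarmou, M. Mazzucchelli and L. Tzou, \emph{Boundary and lens
rigidity for non-convex manifolds}, arXiv:1711.10059.

\bibitem{Gu} R. Gulliver, \emph{On the variety of manifolds without conjugate
points}, Trans. Amer. Math. Soc. 210 (1975).

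\bibitem{HN} C. D. Hill and M. Nacinovich, \emph{A weak pseudoconcavity condition
for abstract almost CR manifolds}, Invent. Math. 142 (2000).

\bibitem{Ki} Y. Kifer, \emph{Large deviations in dynamical systems and stochastic
processes}, Trans. Amer. Math. Soc. 321 (1990).

\bibitem{Kl} W. Klingenberg, \emph{Riemannian manifolds with geodesic flow of
Anosov type}, Ann. of Math. 99 (1974). See also R. Assouline and M. Mazzucchelli,
arXiv:2608.09668.

\bibitem{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on, \emph{Canonical
perturbation theory of Anosov systems and regularity results for the Liv\v sic
cohomology equation}, Ann. of Math. 123 (1986).

\bibitem{PS} G. P. Paternain and M. Salo, \emph{Carleman estimates for geodesic
X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{PSU1} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Tensor tomography on
surfaces}, Invent. Math. 193 (2013).

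\bibitem{PSU2} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Invariant
distributions, Beurling transforms and tensor tomography in higher dimensions},
Math. Ann. 363 (2015).

\bibitem{PZ} G. P. Paternain and H. Zhou, \emph{Invariant distributions and the
geodesic ray transform}, Anal. PDE 9 (2016).

\bibitem{PeS} L. N. Pestov and V. A. Sharafutdinov, \emph{Integral geometry of
tensor fields on a manifold of negative curvature}, Siberian Math. J. 29 (1988).

\bibitem{Sh} V. A. Sharafutdinov, \emph{Integral geometry of tensor fields}, VSP,
Utrecht, 1994.

\bibitem{SSU} V. Sharafutdinov, M. Skokan and G. Uhlmann, \emph{Regularity of
ghosts in tensor tomography}, J. Geom. Anal. 15 (2005).

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Integral geometry of tensor fields
on a class of non-simple Riemannian manifolds}, Amer. J. Math. 130 (2008).

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Inverting the local
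geodesic X-ray transform of tensors}, J. Anal. Math. 136 (2018).

\bibitem{T} \emph{Tensor tomography from two local theorems}, arXiv:2612.35865.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local
geodesic ray transform}, Invent. Math. 205 (2016).

\end{thebibliography}

\end{document}
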